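# Truly Perfect Streaming Sampling in Small Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A truly perfect $L_p$ sampler reads an insertion-only stream over $[n]$ and, unless it reports failure, returns item $i$ with probability exactly proportional to $f_i^p$, where $f_i$ is the frequency of $i$. For $p>1$, the best known such sampler uses $\tilde O(n^{1-1/p})$ bits, polynomially more than samplers that may err by $1/\mathrm{poly}(n)$. We show that in the random-oracle model, exactness costs only logarithmic factors: polylogarithmic space suffices for $p\le2$, and the optimal space for $p>2$ is $\tilde\Theta(n^{1-2/p})$. With private coins alone, we improve the known bounds for every $p\neq1$. We obtain polylogarithmic space for $0\le p<1$, and more generally for all concave weights on sliding windows. For each $p>1$ we obtain a polynomial saving, such as $\tilde O(n^{1/3})$ in place of $\tilde O(\sqrt n)$ for $p=2$. All space bounds hold on every execution.

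## 1 Introduction

Suppose items from a universe $[n]$ go past a processor that can remember few of them, and the processor is then asked for one random item. If item $i$ occurred $f_i$ times, it should be returned with probability proportional to $G(f_i)$, for a given weight function $G$. The case $G(c)=c^p$ is *$L_p$ sampling*. Reservoir sampling solves $p=1$, and $p=0$ asks for a uniformly random distinct item.

Most streaming samplers are slightly inexact. Even the "perfect" samplers of [JW18] allow an additive error of $1/\mathrm{poly}(n)$. Such errors accumulate over many samples and can leak information about the stream. Jayaram, Woodruff, and Zhou [JWZ22] therefore introduced *truly perfect* samplers, which may report failure but otherwise make no error. They showed that linear space is needed if deletions are allowed, and they gave samplers for insertion-only streams. For $p\ne1$ these use polynomially more space than inexact samplers. At $p=2$, for example, the gap is $\sqrt n$ against $\mathrm{polylog}(n)$.

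This paper asks whether that gap is inherent. We consider two models. In the **private-coin** model, a random bit can be reused only if it is stored. In the **random-oracle** model, the algorithm also has free read-only access to a string of random bits. In both we bound the space in the worst case. This matters because aborting a run that exceeds its memory budget is itself a source of bias.

### 1.1 Our Contributions

The table gives space in bits, for streams of length $m\le\mathrm{poly}(n)$ and constant failure probability.

| Weight | Model | Best previous bound known to us | This paper |
|---|---|---|---|
| $p=0$ | private coins | $\tilde O(\sqrt n)$ [JWZ22] | $O(\log^3n)$ |
| $0<p<1$ | private coins | $\tilde O(m^{1-p})$ [JWZ22] | $O(\log^3 n)$ |
| $1<p\le2$ | random oracle | $\tilde O(n^{1-1/p})$ [JWZ22] | $O(\log^{4+p/2}n)$ |
| $p>2$ | random oracle | same | $\tilde\Theta(n^{1-2/p})$ |
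| $1<p\le 2$ | private coins | same | $\tilde O(n^{(p-1)/(2p-1)})$ |
| $p>2$ | private coins | same | $\tilde O(n^{(p-1)/(p+1)})$ |

▷ *Optimal Space.* The random-oracle bounds, and the private-coin bounds for $p\le1$, are optimal up to logarithmic factors. The latter hold for every nondecreasing concave $G$, and for a sliding window whose size is chosen at query time.

▷ *Less Space Without an Oracle.* For $p>1$, the exponent $1-1/p$ is not optimal even with private coins. We do not determine the optimal exponent in that case. We also do not optimize running time.

Our starting point is the $\mathsf R^3$ technique of Tangwongsan and Tirthapura [TT19]. They replace a sampler whose decisions depend on one another by a *reversed reservoir*, in which each position is kept independently with a probability determined by its age. They oversample on independent tracks and restore the exact probabilities by rejection.

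They use this independence for parallelism, and we use it for exactness. Conditioning on one of many independent samples leaves the law of the others unchanged. A rejection test that looks only at the *other* samples therefore scales all output probabilities by one common factor, which we never need to compute. For concave weights, it suffices to apply such a test to a reversed reservoir in which each item ages separately. For $p>1$ a tiny bias remains. We arrange for this bias to have an unbiased estimator that is tiny on *every* execution, and a second rejection step then cancels it.

### 1.2 Related Work

Approximate $L_p$ samplers were developed in [MW10, AKO11, JST11], and perfect ones in [JW18] and, for $p>2$, in [WXZ25]. From this line we take the idea of scaling frequencies randomly and finding the largest with CountSketch [CCF04]. Jayaram and Woodruff [JW18] duplicate coordinates to make failure nearly independent of the sampled item.

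The closest work is [JWZ22]. It samples a position, counts the later occurrences of its item as in [AMS99], and accepts in proportion to an increment of $G$. We use the same telescoping sum. Cohen and Geri [CG19] sample approximately by concave weights. Pettie and Wang [PW25] sample exactly, with a random oracle, when $G$ is a Bernstein function, which covers $p\le1$ but no $p>1$.

For $p=0$, our process redraws an item's membership at each occurrence, as does the distinct-elements algorithm of [CVM22]. Cancelling a tiny error on a rarely executed brute-force branch is a known device (see, e.g., [GLMP24]). Here such a branch would store the stream, so it would bound the space only in expectation.

## 2 Preliminaries and Notation

The stream is $x_1,x_2,\ldots\in[n]$, and it and the query are fixed independently of the randomness. Frequencies refer to the queried segment, which is nonempty. Item $i$ is *present* if $f_i\ge1$. Let $F_p=\|f\|_p^p=\sum_i f_i^p$.

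A sampler returns an item or the failure symbol $\bot$. It is *truly perfect* for $G$, where $G(0)=0$, if for every stream and query there is a $C\ge0$ such that
$$\Pr[\text{output } i]=C\cdot G(f_i)\qquad\text{for all } i\in[n].$$
Space is the largest number of bits carried from one arrival to the next, over all streams and all random outcomes. As in [TT19], an algorithm may flip a coin of any prescribed bias.

**Observation 1.** *If we run independent truly perfect samplers and return the first answer other than $\bot$, the result is truly perfect and the failure probabilities multiply.*

Indeed, the $j$-th sampler is consulted with a probability that does not depend on $i$. Besides the Hoeffding and Bernstein inequalities, we rely on three results.

**Theorem 2** (Mecke equation, [LP17]). *Let $\Pi$ be a random multiset over finitely many types, where the multiplicities of the types $y$ are independent Poisson variables with means $\mu_y$. For every $H\ge0$,*
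$$\mathbb E\sum_{z\in\Pi}H(z,\Pi-z)=\sum_y\mu_y\,\mathbb E\,H(y,\Pi).$$

**Theorem 3** (CountSketch, [CCF04]). *Let $n,m\le N$. With private coins and $O(D\log^2N)$ bits, one can maintain estimates that, with probability at least $1/2$, are within $\|f_{\rm tail}\|_2/\sqrt D$ of every current frequency at every time. Here $f_{\rm tail}$ is the current frequency vector without its $D$ largest entries.*

**Theorem 4** ([Gro09, Jay09]). *Suppose $k$ players hold subsets of $[n]$ that are either pairwise disjoint, or pairwise disjoint except for one element common to all. Any public-coin blackboard protocol that distinguishes the two cases with error $1/3$ uses $\Omega(n/k)$ bits.*

## 3 Concave Sampling from a Sliding Window

In this section $G(0)=0$, $G(1)=1$, and the increments $\Delta(c)=G(c)-G(c-1)$ are nonnegative and nonincreasing. This includes $L_p$ sampling for $0\le p\le1$. Given a maximum window size $W\ge2$, the task is to support `sample`$(w)$, which samples from the last $w\le W$ elements.

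**Theorem 5.** *There is a private-coin data structure of $O(\log^2W\log(nW))$ bits for which* `sample`$(w)$ *is truly perfect for $G$ and fails with probability at most $1/W$.*

We first describe a process that ignores memory. We then add a rejection step, and show that the combination can be simulated in small space.

### 3.1 Simple Per-Item Reversed Reservoir

The reversed reservoir of [TT19] keeps a position with a probability that decreases with its age, and downsamples by the ratio of these probabilities as the position ages. We do the same, but a position ages only when its own item recurs.

> **Algorithm 1: Item-RR$(\lambda)$, on arrival of $x_t$**
> 1. Each live token with item $x_t$ and count $c$ survives independently with probability $\Delta(c+1)/\Delta(c)$. Its count becomes $c+1$.
> 2. Tokens born before time $t-W+1$ die.
> 3. Create $\mathrm{Poisson}(\lambda)$ tokens with item $x_t$, birth time $t$, and count $1$.

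Fix a window $[t_0,t]$, and let $\Pi$ be the multiset of tokens born in it. The *type* of a token is its birth time together with the last step $u\le t$ after which it is live.

**Lemma 6.** *The types have independent Poisson multiplicities. If $i$ occurs $c$ times in $[t_0,u]$, where $u\le t$, then the expected number of tokens of $\Pi$ with item $i$ that are live after step $u$ is $\lambda G(c)$.*

*Proof.* Tokens evolve independently, so the first statement is Poisson splitting. A token born at the $j$-th most recent occurrence of $i$ is live with probability $\Delta(j)/\Delta(1)=\Delta(j)$. Summing over $j\le c$ gives $G(c)$. ∎

### 3.2 Improved Sampler with Leave-One-Out Rejection

Let $\mathrm{live}(\Pi)$ be the number of tokens of $\Pi$ that are live after step $t$. Let $\mathrm{peak}(\Pi)$ be the largest number that are live after any single step. Given a capacity $M$, we answer a query as follows.

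> Pick a uniformly random live token $z\in\Pi$. Return its item if $\mathrm{peak}(\Pi-z)\le M$. Return $\bot$ otherwise, or if no token is live.

**Lemma 7.** *This sampler is truly perfect for all $\lambda$ and $M$.*

*Proof.* Put $H(\Pi')=\mathbf 1[\mathrm{peak}(\Pi')\le M]/(1+\mathrm{live}(\Pi'))$. By Theorem 2 and Lemma 6,
$$\Pr[\text{output }i]=\mathbb E\sum_{z\in\Pi}\mathbf 1[z\text{ is live with item }i]\,H(\Pi-z)=\lambda G(f_i)\,\mathbb E\,H(\Pi).\qquad∎$$

### 3.3 Storing the Tokens

For a set $Z$ of tokens, let $\beta(Z)$ be the latest time $s$ such that, after some step so far, $M+1$ tokens of $Z$ born at or after $s$ were live together. Set $\beta(Z)=0$ if there is no such time. Let $\mathcal T$ be the set of all tokens created so far. The test in Section 3.2 is then $\beta(\mathcal T-z)<t_0$.

The data structure stores a number $b$, initially $0$, and at most $M+2$ tokens, each with a number $b_z$. It applies Algorithm 1 to the stored tokens and then does the following.

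1. Set $b_z\gets b$ for each new token $z$.
2. Keep the $M+2$ youngest live tokens and discard the rest. Thus at most $M+2$ new tokens need be generated.
3. Raise $b$ to at least the birth time of the $(M+1)$-th youngest stored token, if it exists. Do the same for each $b_z$, using the stored tokens other than $z$.

A query picks a uniformly random stored token $z$ born at or after $t_0$ and returns its item if $b_z<t_0$. Otherwise it returns $\bot$.

**Lemma 8.** *The data structure has the same output distribution as the sampler of Section 3.2.*

*Proof.* Couple the two by letting discarded tokens continue in Algorithm 1. When a token born at time $s$ is discarded, $M+2$ stored live tokens are at least as young. Hence, from then on,
$$\beta(\mathcal T)\ge\beta(\mathcal T-z)\ge s\quad\text{for every token }z.\tag{1}$$

We claim that $b=\beta(\mathcal T)$ and $b_z=\beta(\mathcal T-z)$ after each step. A new token did not exist earlier, so it is initialized correctly. A step can raise $\beta(\mathcal T-z)$ only to the earliest birth time in some set of $M+1$ live tokens that avoids $z$. By (1), a set containing a previously discarded token cannot raise it. A set containing a token discarded in this step does no better than the youngest stored tokens. So it suffices to examine stored tokens. The same argument applies to $b$.

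If no token born in the window was discarded, the two samplers act identically. Otherwise (1) shows that both return $\bot$. ∎

### 3.4 Total Cost

Let $\Lambda=2\lceil\ln(2W)\rceil$ and $M=3\Lambda$. Run independent structures with rates $\lambda=\Lambda2^{-\ell}$ for $0\le\ell\le\lceil\log_2W\rceil$, and combine them by Observation 1.

Since $1\le\sum_iG(f_i)\le W$, some rate has $\lambda\sum_iG(f_i)\in[\Lambda/2,\Lambda]$. At that rate, no token is live with probability at most $e^{-\Lambda/2}\le1/(2W)$. After each step of the window, the number $X$ of live tokens of $\Pi$ is Poisson with mean at most $\Lambda$. Therefore
$$\Pr[X>M]\le 2^{-M}\,\mathbb E\,2^X\le(e/8)^\Lambda\le1/(4W^2).$$
A union bound gives failure probability at most $1/W$.

Times are stored as ages capped at $W+1$, so each of the $O(\log^2W)$ tokens takes $O(\log(nW))$ bits. This proves Theorem 5.

## 4 $L_p$ Sampling with a Random Oracle

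From now on $p>1$ is fixed, constants may depend on $p$, and we sample from the whole stream. Pad $n$ to a power of two. Let $N\ge n,m$ be a known power of two, sufficiently large in terms of $p$. Put $\bar p=\min(p,2)$, let $R$ be the least odd integer at least $(4p+4)\log_2N$, and put $Q=2^R$.

**Theorem 9.** *In the random-oracle model there is a truly perfect $L_p$ sampler with failure probability at most $\delta\le1/2$ that uses*

1. *$O(\log^{4+p/2}N\cdot\log(1/\delta))$ bits if $1<p\le2$; and*
2. *$O(n^{1-2/p}\log^{p+3}N\cdot\log(1/\delta))$ bits if $p>2$.*

**Space Lower Bound.** The second bound is nearly optimal, by the standard reduction from disjointness.

**Lemma 10.** *For $p>2$, a truly perfect $L_p$ sampler with failure probability at most $1/2$ needs $\Omega(n^{1-2/p})$ bits, even with a random oracle.*

*Proof.* Let $k=\lceil n^{1/p}\rceil$ players feed their sets to the sampler in turn. The last player announces the sample, and the first two report whether they hold it. A common element has weight $k^p\ge n$, so it is found with probability at least $1/4$. Four repetitions give error below $1/3$. If the sampler uses $S$ bits, Theorem 4 gives $kS+\log n=\Omega(n/k)$. ∎

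### 4.1 Repairing a Small Bias

Consider a sampler that outputs $i$ with probability $q_i$ and outputs only present items. An *auditor* for it is a streaming algorithm that is given an item $i$ before the stream starts and outputs a real number $e_i$. We require that for every stream there is a $C\ge0$ with
$$\mathbb E\,e_i=q_i-Cf_i^p\qquad\text{for all present }i.$$

**Lemma 11.** *Let $\eta=1/(2nN^p)$, and suppose $|e_i|\le\eta$ on every execution with $i$ present. Then there is a truly perfect sampler that succeeds with probability at least $\frac12\sum_iq_i$. It uses the space of the sampler and the auditor, plus $O(\log N)$ bits.*

*Proof.* With probability $1/2$, run the given sampler. Otherwise choose $i\in[n]$ uniformly, count $f_i$, and run the auditor. If $i$ is present, output it with probability $n(\eta f_i^p-e_i)$, which lies in $[0,1]$. In total, a present item is output with probability
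$$\tfrac12q_i+\tfrac12(\eta f_i^p-\mathbb E\,e_i)=\tfrac12(C+\eta)f_i^p.\qquad∎$$

### 4.2 Simple Probe Sampler

Let $T\le N^2$ be a power of two, to be guessed later. Put
$$K=\lceil n^{\bar p/p}\rceil,\qquad B=QT,\qquad h=(R+1)/2.$$
The sampler has a table of $R$ rows with $16$ cells each. The oracle supplies $K$ independent *probes*, each with three independent parts:

- a uniformly random *label* in $[n]$;
- a *tag*, which is a set consisting of one uniformly random cell from each row;
- a *scale* $a=\pm\lceil Qu^{-1/p}\rceil$, with a random sign and with $u$ uniform on $\{1/Q,2/Q,\ldots,1\}$.

For real $z\ge Q$ we have $\Pr[a>z]=\frac12\Pr[u<(Q/\lfloor z\rfloor)^p]$. The function $(Q/z)^p$ has slope at most $p/Q$ in absolute value on this range, so
$$\left|\Pr[a>z]-\tfrac12(Q/z)^p\right|\le p/Q.\tag{2}$$

> **Algorithm 2: Probe$(T)$**
>
> *On arrival of $x$:*
> 1. For each probe with label $x$, add its scale to every cell of its tag.
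> 2. Permanently mark as *loud* each cell whose absolute value exceeds $B$.
> 3. If exactly one probe with label $x$ has at least $h$ loud cells in its tag, make it the *held* probe.
>
> *On a query:* the held probe *wins*, and its label is returned, if all of the following hold. Otherwise return $\bot$.
> - Its tag contains every loud cell.
> - Its tag shares fewer than $h$ cells with each other probe's tag.
> - The median of its cells exceeds $3B$.

The state has $O(\log^2N)$ bits, and only present items are returned.

Call the first $K-1$ probes the *background*. Let $\nu_c(t)$ be the value that the background alone gives cell $c$ at time $t$, and let
$$\mathcal N=\{c:|\nu_c(t)|>B\text{ for some }t\le m\}.$$
For a tag $\tau$, let $\mu_\tau$ be the median of $\nu_c(m)$ over $c\in\tau$. Call $\tau$ *admissible* if it contains $\mathcal N$ and shares fewer than $h$ cells with each background tag.

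**Claim 12.** *Let the last probe have a present label $i$, scale $a$, and tag $\tau$. It wins if and only if*

- *(a) $\tau$ is admissible;*
- *(b) $af_i+\mu_\tau>3B$; and*
- *(c) at least $h$ cells of $\tau$ are loud just after the last occurrence of $i$.*

*If $|\mathcal N|<h$, then $|\mu_\tau|\le B$ and (b) implies (c).*

*Proof.* The last probe does not affect cells outside $\tau$, so the query tests are exactly (a) and (b). Under (a), no background probe ever has $h$ loud cells. Marks are permanent, so the last probe is then held at the end exactly when (c) holds.

If $|\mathcal N|<h$, at least $h$ cells of $\tau$ lie outside $\mathcal N$. They form a majority, so $|\mu_\tau|\le B$. Now (b) gives $af_i>2B$, and all these cells exceed $B$ just after the last occurrence of $i$. ∎

Let $\pi_i$ be the probability that the last probe wins, given the background and given that its label is $i$. The algorithm treats the probes symmetrically, so
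$$q_i=\tfrac Kn\,\mathbb E\,\pi_i.$$
Define $\gamma=0$ if $|\mathcal N|\ge h$, and otherwise
$$\gamma=\mathbb E_\tau\left[\mathbf 1[\tau\text{ admissible}]\cdot\tfrac12\Big(\frac{Q}{3B-\mu_\tau}\Big)^p\right]\le1 .$$
The quantity $\gamma$ depends on the background but not on $i$. If $|\mathcal N|<h$ and $1\le f_i\le T$, then $(3B-\mu_\tau)/f_i\ge Q$. In that case Claim 12 and (2) give
$$|\pi_i-\gamma f_i^p|\le p/Q.\tag{3}$$

**Lemma 13.** *Probe$(T)$ has an auditor of $O(\log^2N)$ bits such that $|e_i|\le N^p$ always, and $|e_i|\le p/Q$ whenever $f_i\le T$.*

*Proof.* The auditor takes its own background from the oracle and draws a scale $a$. It maintains the values $\nu_c(t)$, the set $\mathcal N$, and the running count $f_i(t)$. For every cell it also records whether $|\nu_c(t)+af_i(t)|$ has exceeded $B$, and it keeps a copy of these flags as of the latest occurrence of $i$. At the end there are two cases.

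- If $|\mathcal N|<h$, winning is decided by (a) and (b). The auditor computes $\pi_i$ exactly by enumerating all tags and scales, and outputs $\frac Kn(\pi_i-\gamma f_i^p)$.
- If $|\mathcal N|\ge h$, the saved flags decide (c) for every tag at the drawn scale. The auditor outputs $\frac Kn$ times the fraction of tags that win at this scale. A winning tag contains $\mathcal N$, so this fraction is at most $16^{-h}\le1/Q$.

In both cases the expected output given the background is $\frac Kn(\pi_i-\gamma f_i^p)$. So we may take $C=\frac Kn\mathbb E\gamma$. The bounds follow from (3), $K\le n$, and $\pi_i,\gamma\in[0,1]$. ∎

Let $T^*=32R^{1/2+1/\bar p}\|f\|_p$ and $L=\big\lceil16\frac nK(256R^{1/2+1/\bar p})^p\big\rceil$. For large $N$, both $2T^*$ and $L$ are at most $N^2$.

**Lemma 14.** *If $T^*\le T<2T^*$, then Probe$(T)$ succeeds with probability at least $1/L$.*

*Proof.* Let $z_k$ be the absolute scale of background probe $k$ times the frequency of its label. We have $\mathbb E|a|^{\bar p}\le(2Q)^{\bar p}\,\mathbb E[1/u]\le(2Q)^{\bar p}R$. Hölder's inequality gives $\frac KnF_{\bar p}\le2\|f\|_p^{\bar p}$. Hence
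$$\mathbb E\|z\|_{\bar p}^{\bar p}\le2R\,(2Q\|f\|_p)^{\bar p}.$$
By Markov's inequality, with probability at least $3/4$,
$$\|z\|_2\le\|z\|_{\bar p}\le16R^{1/\bar p}Q\|f\|_p\le B/(2\sqrt R).$$
Condition on everything but the signs. On this event, Hoeffding's inequality gives $\Pr[|\nu_c(t)|>B]\le2e^{-2R}$ for each of the at most $16RN$ pairs $(c,t)$. Thus $\mathcal N=\emptyset$ with probability at least $1/2$.

A random tag shares at least $h$ cells with a fixed tag with probability at most $2^R16^{-h}\le1/Q$. So when $\mathcal N=\emptyset$, at least half the tags are admissible and $\gamma\ge\frac14(4T)^{-p}$. By (3), every present item then has $\pi_i\ge\frac18(f_i/4T)^p$. Therefore
$$\sum_iq_i\ge\frac{K}{16n}\cdot\frac{F_p}{(4T)^p}\ge\frac1L.\qquad∎$$

### 4.3 Handling a Wrong Guess

The auditor's output may be large when $f_i>T$. We suppress that case with a *gate*. The gate has $R$ rows of $D$ counters, where $D$ is the least power of two at least $n/K$. In each row the oracle gives every item an independent counter and sign, and each occurrence adds the sign to the counter. The gate *opens* if all final counters lie in $[-T,T]$. Let $g$ be the probability that it opens.

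**Claim 15.** *Given $i$ in advance, one can compute $\hat g_i\in[0,1]$ with mean $g$, such that $\hat g_i\le1/Q$ whenever $f_i>T$. Moreover, $g\ge1/2$ if $T\ge T^*$.*

*Proof.* Let $\hat g_i$ be the probability of opening, conditioned on everything except the signs of $i$. It can be computed from $f_i$ and the counters. If $f_i>T$, the two signs in a row give values more than $2T$ apart, so at most one of them allows the gate to open. Hence $\hat g_i\le2^{-R}$.

Each counter is a sum of independent symmetric terms bounded by $\|f\|_p$, with variance $F_2/D\le2\|f\|_p^2$. If $T\ge T^*\ge32R\|f\|_p$, Bernstein's inequality bounds the probability that it lies outside $[-T,T]$ by $2e^{-R}$. There are at most $RN$ counters. ∎

### 4.4 Total Cost

For each $T$, run one gate and $L$ independent copies of Probe$(T)$. If the gate opens, return the first answer other than $\bot$. Let $\hat S$ be the index of the first successful copy, or $L$ if there is none. Item $i$ is returned with probability
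$$g\cdot\mathbb E\hat S\cdot q_i.$$

An auditor for this sampler computes $\hat g_i$, $\hat S$, and the $e_i$ of Lemma 13 independently, and outputs their product. Whether or not $f_i\le T$, the product has absolute value at most $LN^p/Q\le\eta$. Lemma 11 therefore gives a truly perfect sampler for *every* $T$.

When $T^*\le T<2T^*$, this sampler succeeds with probability at least $(1-1/e)/4$. By Observation 1, we may combine all $O(\log N)$ values of $T$, each repeated $O(\log(1/\delta))$ times. The space is $O(L\log^3N\log(1/\delta))$, which proves Theorem 9.

## 5 $L_p$ Sampling with Private Coins

The probes are too numerous to store, and pseudorandom probes would not have the exact independence used above. This section gives a different sampler. It keeps $N,R,Q,\bar p$ and Lemma 11, which does not use the oracle.

**Theorem 16.** *Let $p>1$ and $\alpha=(p-1)/(p+\bar p-1)$. There is a private-coin truly perfect $L_p$ sampler with failure probability at most $\delta\le 1/2$ that uses $n^\alpha\,\mathrm{polylog}(N)\log(1/\delta)$ bits.*

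Let $\Phi\le2N^p$ be a power of two, a guess for $F_p$. Let $D$ be the least power of two at least $n^\alpha$, and set
$$Y=\big\lceil(\Phi/n)^{1/p}n^{1/(p+\bar p-1)}\big\rceil,\qquad B=6(R+1)Y,\qquad U=6(R+1)B,\qquad V=16pU.$$
If $\Phi\ge F_p$, the power-mean inequality and $m\le F_p$ give
$$\sum_i\min(1,f_i^2/Y^2)\le F_{\bar p}/Y^{\bar p}\le D,\qquad mY^{p-1}\le2^{p-1}n^\alpha\Phi.\tag{4}$$

### 5.1 Splitting Off Frequent Items

Run CountSketch with parameter $D$, and keep a list of at most $D$ items. An arriving item joins the list if its estimate is at least $2Y$ and there is room. From that arrival on, its occurrences are counted in $y_i$. Unlisted items have $y_i=0$. All other arrivals form the *residual stream*, which has length $m'$ and frequencies $r_i=f_i-y_i$.

Call the list *good* if $F_p\le\Phi<2F_p$ and CountSketch is accurate. By (4), the estimation error is then at most $Y$, and at most $D$ items ever qualify. A good list therefore has
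$$r_i\le\min(f_i,3Y),\qquad\sum_ir_i^2\le9DY^2.\tag{5}$$

Until Section 5.4 we fix the coins of CountSketch. Exactness will hold whether or not the list is good.

### 5.2 Estimating Residual Frequencies

A linear sketch is unbiased but occasionally large, and clipping it introduces bias. We write the clipping error as a sum of bounded terms and estimate each with independent randomness.

**Lemma 17.** *In $D\,\mathrm{polylog}(N)$ bits one can maintain an integer $X\ge0$ and estimates $P_{i,j}$, for $0\le j\le R$, with $P_{i,0}=1$. Writing $\kappa=2^{-X}$, they satisfy:*

1. *$\mathbb E[\kappa P_{i,j}]=r_i^j\,\mathbb E\kappa$;*
2. *$|P_{i,j}|\le U^j$ if $X\le R$, and $\sqrt\kappa\,|P_{i,j}|\le U^j$ always;*
3. *if the list is good, then $X=0$ with probability at least $1/2$.*

*The estimates are available for all items when $X\le R$, and always for one item named in advance.*

*Proof.* A *seed* is an $(R+1)$-wise independent map $i\mapsto(b(i),\sigma(i))\in[D]\times\{\pm1\}$. For a time interval $I\subseteq[N]$, let $Z_I\in\mathbb Z^D$ be the vector obtained by adding $\sigma(x)$ to entry $b(x)$ for each residual arrival $x$ in $I$. Let $\bar Z_I$ be $Z_I$ clipped entrywise to $[-B,B]$. Define $\beta_0=\bar Z_{[N]}$. For each dyadic interval $I$ with halves $I'$ and $I''$, define
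$$\beta_I=\bar Z_{I'}+\bar Z_{I''}-\bar Z_I.$$
Single arrivals are never clipped, so for a common seed these $N$ terms sum to $Z_{[N]}$.

Now evaluate each term with its own independent seed $(b_I,\sigma_I)$, and put $u_I(i)=\sigma_I(i)\beta_I[b_I(i)]$. Linearity and pairwise independence give $\sum_I\mathbb E\,u_I(i)=r_i$, where the sum includes the index $0$.

For $I\neq0$, let $X_I=\mathbf 1[\beta_I\ne0]$, and let $X_I'$ be an independent copy computed from a second seed. Let $X_0=X_0'=0$. Set
$$\chi=\sum_IX_I,\qquad\rho_i=\sum_I2^{X_I-X_I'}u_I(i).$$
Then $|\rho_i|\le6B(1+\chi)$, and by independence,
$$\mathbb E[2^{-\chi}\rho_i]=\sum_I\mathbb E\,u_I(i)\cdot\mathbb E\,2^{-X_I'}\prod_{J\ne I}\mathbb E\,2^{-X_J}=r_i\,\mathbb E\,2^{-\chi}.$$
Take $R$ independent copies of this construction. Let $X$ be the sum of their values $\chi$, and let $P_{i,j}$ be the product of the first $j$ values $\rho_i$. Part 1 follows by independence. Part 2 follows from the bound on $\rho_i$ and the inequality $(1+\chi)2^{-\chi/2}\le2$.

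For part 3, (5) shows that an entry $\zeta$ of $Z_I/(3Y)$ is a sum of symmetric terms in $[-1,1]$ with total variance at most $1$. Under full independence, $\cosh x\le1+x^2$ on $[-1,1]$ would give $\mathbb E\cosh\zeta\le e$. This implies $\mathbb E\zeta^k\le e\,k!$ for the even number $k=R+1$, and the seed preserves that moment. Hence $\Pr[|\zeta|>2k]\le2^{-k}$. So $X>0$ with probability at most $3RDN2^{-k}\le1/2$.

Only $O(\log N)$ dyadic intervals are open at any time. We store each completed nonzero term, with its seed and its bit $X'_I$, as long as $X\le R$. For one item named in advance, we accumulate $\rho_i$ directly. ∎

### 5.3 Sampling and Auditing

Call $i$ *big* if $y_i\ge V$, and define
$$v_i=\begin{cases}\sum_{j=0}^R\binom pjy_i^{p-j}P_{i,j}&\text{if $i$ is big,}\\[2pt]\big(y_i+\min(r_i,2U)\big)^p&\text{otherwise.}\end{cases}$$
Since $|\binom pj|\le\binom{p+j-1}j$, every big item satisfies
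$$\sum_{j\ge0}\Big|\binom pj\Big|\Big(\frac{4U}{y_i}\Big)^j\le\Big(1-\frac1{4p}\Big)^{-p}\le\frac43.\tag{6}$$
In particular, if $X\le R$ then every big item has $\frac23y_i^p\le v_i\le\frac43y_i^p$.

Run $s=\lceil p(4V/Y)^{p-1}n^\alpha\rceil$ independent single-element reservoirs on the residual stream. Each keeps the item at a uniformly random position, along with the number $c$ of its residual occurrences from that position on.

> **Algorithm 3: Query**
> 1. Return $\bot$ if $\sum_iy_i^p>\Phi$ or $m'p(2V)^{p-1}>2\Phi s$.
> 2. Return $\bot$ if $X>R$.
> 3. *Accept* each reservoir whose item $i$ is not big and whose count is $c\le2U$ with probability $\frac{m'}{2\Phi s}\big((y_i+c)^p-(y_i+c-1)^p\big)$. Let $\hat S$ be the index of the first accepted reservoir, or $s$ if there is none.
> 4. With probability $1/2$, the *candidate* is the item of the first accepted reservoir. Otherwise it is the listed item $i$ with probability $\hat Sw_i/(2\Phi s)$, where $w_i=v_i$ if $i$ is big and $w_i=y_i^p$ if not.
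> 5. If there is a candidate, return it with probability $\kappa$. In all other cases return $\bot$.

Steps 1 and 2, together with (6), make all these probabilities valid. Only present items are returned. The test in Step 1 is deterministic given the list. If it returns $\bot$, the constant zero is an auditor, so suppose it does not.

By telescoping, a given reservoir is accepted with a non-big item $i$ with probability $(v_i-y_i^p)/(2\Phi s)$. The probability that the *first* accepted reservoir holds $i$ is $\mathbb E\hat S$ times this. Adding the two branches of Step 4 gives, for every $i$,
$$q_i=\frac{\mathbb E\hat S}{4\Phi s}\;\mathbb E\big[\kappa\,\mathbf 1[X\le R]\,v_i\big].\tag{7}$$

**Lemma 18.** *Algorithm 3 has an auditor with $|e_i|\le\eta$ that uses $(D+s)\,\mathrm{polylog}(N)$ bits.*

*Proof.* The auditor runs the same data structures and also counts $r_i$. Let $\bar v_i$ be $v_i$ with each $P_{i,j}$ replaced by $r_i^j$, so that $\mathbb E[\kappa v_i]=\bar v_i\,\mathbb E\kappa$. Let
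$$\hat\kappa=\begin{cases}\kappa&\text{if }r_i\le2U,\\ \kappa P_{i,R}/r_i^R&\text{otherwise.}\end{cases}$$
In both cases $\mathbb E\hat\kappa=\mathbb E\kappa$. The auditor outputs
$$e_i=\frac{\hat S}{4\Phi s}\Big(\hat\kappa\,(\bar v_i-f_i^p)-\kappa\,\mathbf 1[X>R]\,v_i\Big),$$
performing Step 3 to obtain $\hat S$ even when $X>R$. Since $\hat S$ is independent of the estimates, (7) gives $\mathbb E\,e_i=q_i-Cf_i^p$ with $C=\mathbb E\hat S\cdot\mathbb E\kappa/(4\Phi s)$.

The leading factor of $e_i$ is at most $1$. Lemma 17(2) and (6) give $\sqrt\kappa\,|v_i|\le\frac43N^p$, so the second term has absolute value at most $2N^p/\sqrt Q$. For the first term there are two cases.

- Suppose $r_i\le2U$. If $i$ is not big, then $\bar v_i=f_i^p$. If $i$ is big, then $f_i^p-\bar v_i$ is the tail of the binomial series for $(y_i+r_i)^p$. By (6), its absolute value is at most $\frac43N^p2^{-R}$.
- Suppose $r_i>2U$. Then $|\hat\kappa|\le(U/r_i)^R$, while (6) gives $|\bar v_i|+f_i^p\le3N^p(r_i/2U)^R$. The product is at most $3N^p2^{-R}$.

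Hence $|e_i|\le5N^p/\sqrt Q\le\eta$. ∎

### 5.4 Total Cost

By Lemmas 11 and 18, we have a truly perfect sampler for every $\Phi$ and every outcome of the CountSketch coins. Averaging over those coins only averages the factor $C$.

Suppose the list is good. Step 1 passes by (4). With probability at least $1/2$ we have $X=0$, and then (5) and (6) give $v_i\ge f_i^p/2$ for all $i$. Each reservoir is accepted with probability at most $F_p/(2\Phi s)\le1/(2s)$, so $\mathbb E\hat S\ge s/2$. By (7),
$$\sum_iq_i\ge\frac{F_p}{32\Phi}\ge\frac1{64}.$$

For one of the $O(\log N)$ guesses $\Phi$, the list is good with probability at least $1/2$. Combine all guesses, each repeated $O(\log(1/\delta))$ times, by Observation 1. Since $V/Y=O(\log^2N)$, both $D$ and $s$ are at most $n^\alpha\,\mathrm{polylog}(N)$. This proves Theorem 16.

## 6 Conclusion

Up to logarithmic factors, the space needed for truly perfect $L_p$ sampling from an insertion-only stream is $n^{\max(0,\,1-2/p)}$ in the random-oracle model. For $p\le1$ no oracle is needed, even on sliding windows. For $p>1$, our private-coin sampler improves on the previous bound but does not reach the random-oracle bound. Whether it can be reached with private coins remains open, as does the sliding-window case for $p>1$.

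## References

- **[AKO11]** A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. *FOCS*, 2011.
- **[AMS99]** N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *JCSS*, 1999.
- **[CCF04]** M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *Theoretical Computer Science*, 2004.
- **[CG19]** E. Cohen, O. Geri. Sampling sketches for concave sublinear functions of frequencies. *NeurIPS*, 2019.
- **[CVM22]** S. Chakraborty, N. V. Vinodchandran, K. S. Meel. Distinct elements in streams: an algorithm for the (text) book. *ESA*, 2022.
- **[GLMP24]** A. Göbel, J. Liu, P. Manurangsi, M. Pappik. Perfect sampling from rapid mixing. Preprint, 2024.
- **[Gro09]** A. Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. *STACS*, 2009.
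- **[Jay09]** T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. *RANDOM*, 2009.
- **[JST11]** H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. *PODS*, 2011.
- **[JW18]** R. Jayaram, D. P. Woodruff. Perfect $L_p$ sampling in a data stream. *FOCS*, 2018.
- **[JWZ22]** R. Jayaram, D. P. Woodruff, S. Zhou. Truly perfect samplers for data streams and sliding windows. *PODS*, 2022.
- **[LP17]** G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
- **[MW10]** M. Monemizadeh, D. P. Woodruff. 1-pass relative-error $L_p$-sampling with applications. *SODA*, 2010.
- **[PW25]** S. Pettie, D. Wang. Universal perfect samplers for incremental streams. *SODA*, 2025.
- **[TT19]** K. Tangwongsan, S. Tirthapura. Parallel streaming random sampling. *Euro-Par*, 2019.
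- **[WXZ25]** D. P. Woodruff, S. Xie, S. Zhou. Perfect sampling in turnstile streams beyond small moments. *PODS*, 2025.
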